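\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\tm}{\tau_{\min}}
\newcommand{\gv}{g_{\mathrm{vis}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\aD}{\overline{\mathrm{D3}}}

\title{The gaugino mass in holographic gauge mediation\\
at arbitrary messenger mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In holographic gauge mediation, anti-D3-branes at the tip of the
Klebanov--Strassler throat give a mass to the gauginos on a stack of flavor
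D7-branes. This mass has so far been estimated only parametrically, for
messengers that are either very heavy or very close to the confinement
scale. We calculate it, including its coefficient, for every complex
messenger mass for which the D7-branes avoid the tip. The result is exact in
classical supergravity at first order in the number of smeared antibranes,
and it includes the response of the D7 embedding and gauge field. It revises
both earlier limits. For heavy messengers the tree-level mass does not vanish
and has an elementary closed form. As the messenger mass approaches the
confinement scale, the gaugino mass tends to a nonzero constant, and the
previously reported $3/2$ power is the leading non-analytic correction.
\end{abstract}

\section{Introduction}

Gauge mediation ties the superpartner spectrum to the dynamics that breaks
supersymmetry (SUSY)~\cite{GR}. If the messengers are charged under the
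hidden gauge group, as in semi-direct mediation~\cite{SVW}, and the hidden
't~Hooft coupling is large, then planar diagrams of every order contribute to
the soft terms. Gauge/gravity duality replaces their sum by a classical
calculation, so that a soft mass can in principle be found exactly at strong
coupling.

The standard setting for this calculation is due to Benini, Dymarsky, Franco,
Kachru, Simic and Verlinde~\cite{HGM}. The hidden sector is dual to the
Klebanov--Strassler (KS) throat~\cite{KS} with $\aD$-branes at its
tip~\cite{KPV}, and the visible gauge group lives on D7-branes. For a
messenger mass $m_\chi$ far above the confinement scale $\Lambda_\ve$, these
authors used the asymptotic solution of~\cite{DKM}. They found no gaugino mass
at tree level and attributed the leading effect to meson loops. McGuirk, Shiu
and Sumitomo~\cite{MSS} studied the opposite regime with the near-tip
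expansion of~\cite{MSS1}. They obtained the tree-level estimate
\begin{equation}
  m_{1/2}\sim \gv^2\,g_sM\,\frac{\Lambda_{\mathcal S}^4}{\Lambda_\ve^3}
  \Bigl[\bigl(m_\chi/\Lambda_\ve\bigr)^{3/2}-1\Bigr]^{3/2},
  \label{eq:old}
\end{equation}
where $\Lambda_{\mathcal S}^4$ measures the vacuum energy and $g_sM$ is the
infrared 't~Hooft coupling. They noted that the deformation of the D7-branes
should also contribute. McGuirk~\cite{Falling} later calculated the bending of
the branes at large radius and argued, at the parametric level, that it feeds
into the gaugino mass for heavy messengers as well.

The linearized antibrane solution has since been constructed at all
radii~\cite{BGH,Dym,BGGHM}. Its $(0,3)$ flux at the top of the throat was
used in~\cite{BDGLT} to estimate the gaugino mass on D7-branes in the bulk of
a compactification. General formulas for gaugino masses are also
available~\cite{CIU,LMMT,GKR}, but they assume a calibrated brane, and the
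flavor branes do not stay calibrated once the antibranes pull on them. To our
knowledge the mass in the model of~\cite{HGM} has not been calculated in full
for any value of $m_\chi$.

Here we carry out that calculation. We extend the mass formula to branes that
are calibrated only up to first-order corrections, solve the relevant
world-volume equation, and find
\begin{equation}
  m_{1/2}=\frac56\,\frac{\gv^2}{16\pi^2}\,g_sM\,\frac{V}{T}\;\cG(\mu/\ve).
  \label{eq:intro}
\end{equation}
In this formula $V$ is the vacuum energy, $T$ is the domain wall tension of the
hidden sector, $|\mu|=m_\chi^{3/2}$ and $\ve=\Lambda_\ve^{3/2}$. The function
$\cG$, given in~\eqref{eq:G}, is the average of an elementary kernel against a
fixed positive weight. It behaves as $\ve^2/4\mu^2$ for heavy messengers, so
the mass arises at tree level there too. It has a strictly positive limit as
$\mu\to\ve$, in contrast to~\eqref{eq:old}.

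Section~\ref{sec:model} describes the model and the properties of the
antibrane solution that we use. Section~\ref{sec:mass} contains the calculation
of the mass and its limits, and Section~\ref{sec:concl} discusses its scope.
The appendices contain the reduction of the Dirac action and the geometric
identities.

\section{Holographic gauge mediation}
\label{sec:model}

The hidden sector is the cascading $\mathrm{SU}(N+M)\times\mathrm{SU}(N)$
theory. Its dual is the warped deformed conifold $\sum_{i=1}^4z_i^2=\ve^2$, and
we take $\ve>0$. A stack of $K$ probe D7-branes wraps the
divisor~\cite{Kup}
\begin{equation}
  \Sigma:\quad z_4=\mu .
\end{equation}
With vanishing world-volume gauge field, so that $\cF=B|_\Sigma$, the stack is
supersymmetric in KS~\cite{COS}. We allow any complex $\mu$ outside the real
interval $[-\ve,\ve]$. In terms of the radial coordinate defined by
$\sum|z_i|^2=\ve^2\cosh\tau$, the branes then end at
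\begin{equation}
  \tm=2\,\mathrm{Re}\,\mathrm{arccosh}(\mu/\ve)>0 .
\end{equation}
A distant cutoff makes the $\mathrm{SU}(K)$ gauge coupling $\gv$ nonzero. We
assume that SUSY is not broken at the cutoff, and we drop terms in
$m_{1/2}/\gv^2$ that vanish as it is removed.

As in~\cite{HGM,MSS}, SUSY is broken by $P$ antibranes smeared over the $S^3$ at
$\tau=0$, and we work to first order in $P$. A $\aD$-brane differs from a
D3--$\aD$ pair by a BPS source, so at this order the two give the same mass.

We measure ten-dimensional lengths in units of $L=(g_sM\alpha'/2)^{1/2}$, and
$z_i$ and $\mu$ in units of $\ve$. Four-dimensional masses are measured in
units of the glueball scale
\begin{equation}
  m_0=\frac{\ve^{2/3}}{g_sM\alpha'} .
\end{equation}
A factor of $g_s$ is absorbed into the R-R fields, and $\Phi$ is the deviation
of the dilaton from $\log g_s$. Primes denote $\tau$-derivatives, and
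\begin{equation}
  S=\sinh\tau,\qquad C=\cosh\tau,\qquad \kappa=\tau\coth\tau-1,\qquad
  \kappa''=\frac{2\kappa}{S^2}.
\end{equation}

\subsection{The antibrane perturbation of Klebanov--Strassler}

The solution is that of~\cite{BGH,Dym,BGGHM}. Only a few combinations of its
fields will matter, and we rederive them in convenient variables. The
Einstein-frame ansatz is~\cite{PT}
\begin{align}
  \ud s^2&=h^{-1/2}\ud x^2+h^{1/2}\bigl[u(\ud\tau^2+g_5^2)
  +v\ue^{y}(g_1^2+g_2^2)+v\ue^{-y}(g_3^2+g_4^2)\bigr],\notag\\
  B&=f\,g_1\wedge g_2+k\,g_3\wedge g_4,\qquad H=\ud B,\qquad
  G=F_3-\ui\ue^{-\Phi}H,\\
  F_3&=g_5\wedge\bigl[F g_1\wedge g_2+(1-F)g_3\wedge g_4\bigr]
  +F'\ud\tau\wedge(g_1\wedge g_3+g_2\wedge g_4).\notag
\end{align}
The one-forms $g_i$ are defined in Appendix~\ref{app:geom}. The axion vanishes
and the five-form flux is $\ell=f(1-F)+kF$. Put $Z=v\sqrt u$ and
\begin{gather}
  \Delta_v=\frac{v'-u}{v},\quad \Delta_Z=\frac{Z'}{Z}-\cosh y,\quad
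  \Delta_y=y'+\sinh y,\quad \Delta_h=h'+\frac{\ell}{v^2},\quad
  \Delta_\Phi=\Phi',\notag\\
  \Delta_f=f'-\ue^{\Phi+2y}(1-F),\quad \Delta_k=k'-\ue^{\Phi-2y}F,\quad
  \Delta_F=F'-\tfrac12\ue^{-\Phi}(k-f).
\end{gather}
Up to a constant factor and a total derivative, the reduced Lagrangian
of~\cite{PT} is
\begin{equation}
  \mathcal L=v^2\Bigl[\Delta_v^2-4\Delta_v\Delta_Z+\Delta_y^2
  +\frac{\Delta_\Phi^2}{2}+\frac{\Delta_h^2}{2h^2}\Bigr]
  +\frac{\ue^{-\Phi-2y}\Delta_f^2+\ue^{-\Phi+2y}\Delta_k^2
  +2\ue^{\Phi}\Delta_F^2}{2h}.
\end{equation}
The KS solution has $\Delta_a=0$, $\Phi=0$ and
\begin{gather}
  \ue^y=\tanh\frac\tau2,\qquad v^3=SC-\tau=S^2\kappa',\qquad
  Z=Z_0S,\qquad Z_0=\sqrt{2/3},\notag\\
  f=\frac{\kappa\ue^{y}}{2},\quad k=\frac{\kappa\ue^{-y}}{2},\quad
  F=\frac{S-\tau}{2S},\quad \ell=\frac{\kappa\kappa'}{2},\quad
  h=\int_\tau^\infty\frac{\ell}{v^2}\,\ud\tau .
\end{gather}
At the tip $h_0\equiv h(0)=2^{-4/3}I(0)\approx0.285$, where
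$I(0)\approx0.71805$ is the usual KS constant~\cite{HKO}.

Following~\cite{BG}, let $\xi_a=\partial\mathcal L/\partial\Delta_a$ be the
momenta conjugate to $\phi^a=(\log v,\log Z,y,h,\Phi,f,k,F)$. They are of first
order and obey $\xi_a'=\xi_b\,\partial\Delta_b/\partial\phi^a$. In particular
$X\equiv-\xi_h$ is constant. With
\begin{equation}
  \pi_0=\ue^{y}\xi_f+\ue^{-y}\xi_k,\qquad
  \pi_\pm=\ue^{-y}\xi_k-\ue^{y}\xi_f\pm\xi_F,
\end{equation}
the other equations are
\begin{subequations}
\label{eq:xi}
\begin{gather}
  \Bigl(\frac{\xi_v}{v^3}\Bigr)'=\frac{X\kappa}{S^2v^2},\qquad
  \xi_Z'=-\frac{2v'}{v}\xi_v,\qquad
  \xi_\Phi'=\frac{\kappa\pi_+}{2S}-\frac{\kappa'\pi_0}{2},\\
  \pi_0'=-\frac{\pi_+}{S}-\frac{X\kappa'}{v^2},\qquad
  (S\pi_+)'=-2\pi_0,\label{eq:xib}\\
  \Bigl(\frac{\pi_-}{S}\Bigr)'=\frac{2X\kappa}{S^2v^2},\qquad
  \Bigl(\frac{\xi_y}{S}\Bigr)'=\frac{\xi_Z-\kappa\pi_0}{S^2}
  +\frac{\kappa'(\pi_++\pi_-)}{2S}.\label{eq:xic}
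\end{gather}
\end{subequations}

The perturbed unwarped metric carries the $\mathrm{SU}(3)$ structure
$(J,\Omega)$ of Appendix~\ref{app:geom}. With respect to this structure we write
\begin{equation}
  G^{(0,3)}=\gamma_{03}\bar\Omega,\qquad G^{(3,0)}=\gamma_{30}\Omega,\qquad
  (\ud\Omega)^{(2,2)}=\cW\wedge J .
  \label{eq:bulkF}
\end{equation}
We show in that appendix that
\begin{equation}
  \gamma_{03}=-\frac{\ui\zeta}{4Z},\qquad
  \gamma_{30}=-\frac{\ui h\pi_-}{8Z},\qquad
  \cW=-\frac{\ui\xi_y}{2Z}\,\omega,
  \label{eq:bulkvals}
\end{equation}
where $\omega=\ue^{y}g_1\wedge g_2+\ue^{-y}g_3\wedge g_4$ and the function
$\zeta$ satisfies
\begin{equation}
  v^2\Bigl(\frac{\zeta}{S}\Bigr)'=-\frac{\kappa\xi_\Phi}{S^2}
  -\frac{\kappa'\xi_y}{2S}-\frac{\kappa\kappa'\pi_+}{4S}.
  \label{eq:zeta}
\end{equation}

The antibranes describe a state of the undeformed gauge theory. The operators
of dimension 3, 6 and 7 therefore have no sources, which means that $\xi_y/S$,
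$\pi_-/S$, $\xi_v/v^3$ and $\zeta/S$ vanish at infinity. Hence
\begin{equation}
  \xi_v=-Xv^3E,\qquad \pi_-=-2XSE,\qquad
  E(\tau)\equiv\int_\tau^\infty\frac{\kappa}{S^2v^2}\,\ud\tau .
  \label{eq:UV}
\end{equation}

The infrared conditions follow from the probe action of the source, as
in~\cite{Dym}. A D3--$\aD$ pair couples only to $h^{-1}$ at the tip. Let
$\delta\phi^a$ be a smooth perturbation that preserves $\Delta_a=0$. Green's
identity equates the conserved quantity $\xi_a\delta\phi^a$ to the coupling of
$\delta\phi^a$ to the source, which is a fixed multiple of $\delta h(0)$. The
perturbation $\delta h=1$ shows that this multiple is $-X$. Two more such
perturbations are
\begin{equation}
  (\delta\log v,\delta\log Z,\delta h)=(1,\tfrac32,-2h),\qquad
  (\delta\Phi,\delta f,\delta k,\delta h)=(1,f,k,h),
\end{equation}
and they give
\begin{equation}
  \xi_v+\tfrac32\xi_Z=2X(h_0-h),\qquad
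  \xi_\Phi+\tfrac12\kappa\pi_0=-X(h_0-h).
  \label{eq:IR}
\end{equation}

To normalize $X$, consider the D3-brane potential $\Phi_-=h^{-1}-C_{0123}$, for
which $\Phi_-'=X/v^2$. Its linearized equation~\cite{GKP,Dym} is
$\tilde\nabla^2\Phi_-=2(2\pi)^4g_s\alpha'^2L^{-4}Ph_0^{-2}\tilde\delta^6$, with
tildes referring to the unwarped metric. Since
$\int g_1\wedge\dots\wedge g_5=64\pi^3$, Gauss's law gives
\begin{equation}
  X=\frac{2\pi P}{g_sM^2h_0^2}.
  \label{eq:X}
\end{equation}

Of the remaining fields we need only the falloff. The solution
of~\eqref{eq:xib} compatible with these boundary conditions is
\begin{equation}
  \pi_0=\kappa'\Bigl(c+X\int_\tau^\infty\frac{\ud\tau}{v^2}\Bigr)
  -\frac{3\xi_Z}{2S^2}.
\end{equation}
The zero-energy condition $\xi_a\phi^{a\prime}=0$ gives $c=-\frac83Xh_0$,
although this value will not enter the mass. Up to powers of $\tau$, it follows
that $\pi_+$, $\xi_y$ and $v^2\zeta$ fall off like $\ue^{-\tau}$, and $\pi_-$
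falls off faster.

\section{The gaugino mass from holography}
\label{sec:mass}

At first order the gaugino mass is the expectation value of the perturbed Dirac
operator in the supersymmetric zero mode. The operator must be evaluated on a
solution of the bosonic world-volume equations. Holding the brane at $z_4=\mu$
is not a substitute, because that prescription depends on the coordinates
chosen for the perturbed geometry.

In equilibrium the brane is not holomorphic and $\cF$ is not of type $(1,1)$. We
measure these two effects by a $(0,1)$-form $a$ on $\Sigma$ and a normal
$(1,0)$-vector $Y$, defined by
\begin{equation}
  \bar\Omega|_\Sigma=8\ui\,a\wedge J,\qquad
  \cF^{(2,0)}=h(1+b^2)\,\iota_Y\Omega|_\Sigma .
  \label{eq:openF}
\end{equation}
Here $\pm b$ are the skew eigenvalues of the unperturbed $\cF$ in the warped
metric. Up to normalization, $a$ and $Y$ are the world-volume $F$-terms
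of~\cite{Mar}. The reduction of the Dirac action in Appendix~\ref{app:dirac}
gives, up to a conventional constant phase,
\begin{equation}
  m_{1/2}=m_0\,\frac{\fm_{\rm bulk}+\fm_{\rm brane}}{\mathcal V},\qquad
  \mathcal V=\frac12\int_\Sigma\bigl(hJ^2-\cF^2\bigr),
  \label{eq:master}
\end{equation}
where
\begin{align}
  \fm_{\rm bulk}&=\int_\Sigma\Bigl[-\ui\bar\gamma_{03}J^2
  +\frac{\ui\gamma_{30}}{h}\cF^2+\frac\ui2\bar\cW\wedge\cF\Bigr],
  \label{eq:mbulk}\\
  \fm_{\rm brane}&=\int_\Sigma\Bigl[-2\iota_Y(\ud h\wedge J^2)
  +4\iota_YH\wedge\cF+4a\wedge H+\tfrac12\ud(h^{1/2}\bar\Omega)\Bigr].
  \label{eq:mbrane}
\end{align}
The first line is the contribution that is present for a calibrated brane
(compare~\cite{CIU,LMMT,GKR}). The second is due to the departure from
calibration. With generators normalized to
$\mathrm{tr}\,T^AT^B=\frac12\delta^{AB}$, the gauge coupling is
\begin{equation}
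  \frac1{\gv^2}=\frac12\tau_{\rm D7}(2\pi\alpha')^2L^4\mathcal V
  =\frac{g_sM^2}{256\pi^5}\,\mathcal V .
  \label{eq:gvis}
\end{equation}

Only the sum of \eqref{eq:mbulk} and \eqref{eq:mbrane} is meaningful. At fixed
metric one may change the $\mathrm{SU}(3)$ structure by
$\delta\bar\Omega=\epsilon\wedge J$, with $\epsilon$ a first-order $(0,1)$-form.
This shifts $\bar\cW$ by $(\ud\epsilon)^{(1,1)}$ and $a$ by $\epsilon/8\ui$.
It leaves $\gamma_{03}$ and $\gamma_{30}$ unchanged, because the KS flux is
primitive. Apart from the term that is already exact, the total integrand
changes by $\frac\ui2\ud(\epsilon\wedge\cF)$, so the mass is unaffected.

\subsection{Contributions from the bulk fields}

Since \eqref{eq:bulkvals} is of first order, $\fm_{\rm bulk}$ can be evaluated
on the unperturbed brane, where $\cF=\frac12\kappa\omega$. The embedding enters
through the functions
\begin{equation}
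  \nu=\frac{C\mu-\bar\mu}{S},\qquad p^2=1-\mu^2+\nu^2,\qquad\text{with}\qquad
  \nu'=\frac{\bar\nu}{S},\qquad (p^2)'=2\nu\nu'.
  \label{eq:nup}
\end{equation}
The function $p^2$ is real and rises from $0$ at $\tm$ to $1$ at infinity. In
Appendix~\ref{app:pull} we define a four-form $\fv$ on $\Sigma$ such that, for
any function $\varphi(\tau)$,
\begin{equation}
  \int_\Sigma\varphi\,\fv=32\pi^2\int_{\tm}^\infty\varphi\,\ud\tau,\qquad
  J^2|_\Sigma=(v^2p^2)'\,\fv,\qquad \omega^2|_\Sigma=-(p^2)'\,\fv .
  \label{eq:pull}
\end{equation}
Substituting into \eqref{eq:mbulk} gives
\begin{equation}
  \fm_{\rm bulk}=\frac{8\pi^2}{Z_0}\int_{\tm}^\infty\ud\tau
  \Bigl[\frac{\zeta}{S}(v^2p^2)'+Q\,(p^2)'\Bigr],\qquad
  Q=\frac{\kappa\xi_y}{2S}-\frac{\kappa^2\pi_-}{8S}.
\end{equation}
We integrate by parts. The boundary terms vanish at $\tm$ because $p=0$ there,
and at infinity because of the falloff found above. From \eqref{eq:xic},
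\begin{equation}
  Q'=\frac{\kappa'\xi_y}{2S}+\frac{\kappa\kappa'\pi_+}{4S}
  +\frac{\kappa(\xi_Z-\kappa\pi_0)}{2S^2}-\frac{X\kappa^3}{4S^2v^2}.
\end{equation}
When \eqref{eq:zeta} is added, $\xi_y$ and $\pi_+$ cancel:
\begin{equation}
  v^2\Bigl(\frac\zeta S\Bigr)'+Q'=-\frac{\kappa''}{8}\,U,\qquad
  U\equiv4\xi_\Phi-2\xi_Z+2\kappa\pi_0+\frac{X\kappa^2}{v^2}.
  \label{eq:U}
\end{equation}
Therefore
\begin{equation}
  \fm_{\rm bulk}=\frac{\pi^2}{Z_0}\int_{\tm}^\infty U\,\kappa''p^2\,\ud\tau .
  \label{eq:bulkresult}
\end{equation}

\subsection{Contributions from the deformed world-volume}

The KS background satisfies
\begin{equation}
  \Omega\wedge B=0,\qquad
  \ud h\wedge J^2=2H\wedge B=-\ell\,\ud\tau\wedge(\ud g_5)^2 .
  \label{eq:KSid}
\end{equation}
Set $\tilde a=a-\iota_YB$. The first three terms of \eqref{eq:mbrane} are then
$-2\iota_Y(\ud h\wedge J^2-2H\wedge B)+4\tilde a\wedge H$. By
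\eqref{eq:KSid}, only the combination $\tilde a$ survives.

Symmetry determines the form of $\tilde a$. The configuration is invariant under
the $\mathrm O(3)$ that acts on $z_1,z_2,z_3$, provided that reflections also
reverse $B$, $F_3$ and $\cF$. The forms $\Omega$ and $\tilde a$ are odd under
reflections. As explained in Appendix~\ref{app:pull}, the last term of
\eqref{eq:mbrane} then vanishes, and $\tilde a$ is described by a single complex
function $\alpha(\tau)$, with
\begin{equation}
  \tilde a\wedge H=-\tfrac14\alpha\,(\kappa'\nu)'\,\fv,\qquad
  \ud\tilde a\wedge\Omega_\Sigma=-2Z_0\,\alpha'\,\fv,\qquad \alpha(\tm)=0 .
  \label{eq:apull}
\end{equation}
Here $\Omega=\ud z_4\wedge\Omega_\Sigma$, and in this subsection and
Appendix~\ref{app:pull} the symbol $\alpha'$ means $\ud\alpha/\ud\tau$. The last
condition expresses smoothness at the bottom of the brane.

We find $\alpha$ from the equation of motion of the embedding. As usual in the
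theory of calibrations~\cite{MS}, we split the Dirac--Born--Infeld and
Chern--Simons energy as $\mathcal E_1+\mathcal E_2$. The part $\mathcal E_1$ is
$\frac12\int(\ue^\Phi J^2-h^{-1}\cF^2)$ together with the Chern--Simons terms.
Under a displacement $\delta z$ at fixed gauge field it varies by
$\int_\Sigma\iota_{\delta z}(\Xi\wedge\ue^B)$, where
\begin{equation}
  \Xi=-\ud\Phi_--h^{-1}\bigl(H-\ue^\Phi{*F_3}\bigr)
  +\tfrac12\ud\bigl(\ue^\Phi J^2\bigr)
\end{equation}
and $H=*F_3$ in KS. In terms of the momenta,
\begin{align}
  \Xi_1&=-\frac{X}{v^2}\ud\tau,\qquad
  \Xi_5=\frac{2\xi_\Phi-\xi_Z}{4}\,\ud\tau\wedge(\ud g_5)^2,\\
  \Xi_3&=-\ud\tau\wedge\bigl(\ue^{2y}\xi_f\,g_1\wedge g_2
  +\ue^{-2y}\xi_k\,g_3\wedge g_4\bigr)
  +\frac{\xi_F}{2}\,g_5\wedge(g_1\wedge g_3+g_2\wedge g_4).\notag
\end{align}
Using $\omega^2=-(\ud g_5)^2=2g_1\wedge g_2\wedge g_3\wedge g_4$, we obtain
\begin{equation}
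  \Xi_5+\Xi_3\wedge B+\tfrac12\Xi_1\wedge B^2
  =\frac U8\,\ud\tau\wedge(\ud g_5)^2 .
  \label{eq:force}
\end{equation}
The force on the brane is thus governed by the same function $U$ that appeared
in \eqref{eq:U}.

The part $\mathcal E_2$ is quadratic in the departure from calibration. By
\eqref{eq:DBI} below, its variation is
\begin{equation}
  \delta\mathcal E_2=2\,\delta\!\int_\Sigma
  \bigl(\iota_Y\Omega\wedge\cF+a\wedge\Omega\bigr)+\text{c.c.},
  \label{eq:dE2}
\end{equation}
with $Y$ and $a$ held fixed. Since these are already of first order and the
gauge field is not varied, we may put $\cF=B$. The integrand is then
$\tilde a\wedge\Omega$, because $\Omega\wedge B=0$.

Now displace $z_4$ by a compactly supported function $\varphi$, so that
$\delta\Omega|_\Sigma=\ud\varphi\wedge\Omega_\Sigma$. Appendix~\ref{app:pull}
gives $\iota_{\partial_4}[\ud\tau\wedge(\ud g_5)^2]|_\Sigma=2\nu'\fv$, where
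$\partial_4$ is a $(1,0)$-vector with $\ud z_4(\partial_4)=1$. The coefficient
of $\varphi$ in $\delta\mathcal E_1+\delta\mathcal E_2$ is therefore
$\frac14U\nu'\fv+2\,\ud\tilde a\wedge\Omega_\Sigma$. It vanishes when
\begin{equation}
  16Z_0\,\alpha'=U\nu' .
\end{equation}
The gauge field equation determines $Y$, which we do not need. Since
$\kappa'\nu\to\mu$ at infinity and $\alpha(\tm)=0$, an integration by parts
yields
\begin{equation}
  \fm_{\rm brane}=-32\pi^2\int_{\tm}^\infty\alpha\,(\kappa'\nu)'\,\ud\tau
  =\frac{2\pi^2}{Z_0}\int_{\tm}^\infty U\,\nu'(\kappa'\nu-\mu)\,\ud\tau .
  \label{eq:braneresult}
\end{equation}

\subsection{The total mass}

The factors that multiply $U$ in \eqref{eq:bulkresult} and
\eqref{eq:braneresult} add up to a derivative. Indeed, by \eqref{eq:nup},
\begin{equation}
  \kappa''p^2+2\nu'(\kappa'\nu-\mu)=\cK',\qquad
  \cK(\tau)\equiv(\mu-\nu)^2-(1-\kappa')\,p^2 .
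  \label{eq:K}
\end{equation}
The kernel $\cK$ vanishes at infinity. At the bottom of the brane it equals
\begin{equation}
  \cK(\tm)=\bigl(\mu-\sqrt{\mu^2-1}\bigr)^2,\qquad |\cK(\tm)|=\ue^{-\tm},
  \label{eq:K0}
\end{equation}
which is holomorphic in $\mu$.

The function $U$ is fixed by \eqref{eq:UV} and \eqref{eq:IR}:
\begin{equation}
  U=-\frac{20}{3}Xh_0\,R,\qquad
  R(\tau)=1-\frac{h}{h_0}+\frac{1}{20h_0}
  \Bigl(4v^3E-\frac{3\kappa^2}{v^2}\Bigr).
  \label{eq:R}
\end{equation}
One has $R(0)=0$ and $R(\infty)=1$. In the derivative of $R$ the terms
proportional to $\kappa\kappa'/v^2$ cancel, leaving
\begin{equation}
  \rho(\tau)\equiv R'=\frac{S^2}{5h_0}\Bigl(2E+\frac{\kappa^2}{v^5}\Bigr)>0,
  \qquad\int_0^\infty\rho\,\ud\tau=1 .
  \label{eq:rho}
\end{equation}
Thus $\fm_{\rm bulk}+\fm_{\rm brane}=\frac{20\pi^2}{3Z_0}Xh_0\,\cG$, with
\begin{equation}
  \boxed{\;\cG(\mu)=-\int_{\tm}^\infty R\,\cK'\,\ud\tau
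  =\int_0^\infty\rho(\tau)\,\cK\bigl(\max(\tau,\tm)\bigr)\,\ud\tau .\;}
  \label{eq:G}
\end{equation}
Combining this with \eqref{eq:X}, \eqref{eq:master} and \eqref{eq:gvis}, and
restoring $\ve$, we arrive at
\begin{equation}
  \boxed{\;m_{1/2}=\frac{\gv^2}{16\pi^2}\,\frac{5}{6Z_0h_0}\,
  \frac{P\,\ve^{2/3}}{g_sM\alpha'}\;\cG(\mu/\ve),\qquad
  \frac{5}{6Z_0h_0}\approx3.58 .\;}
  \label{eq:result}
\end{equation}
The vacuum energy is $V=2P\tau_{\rm D3}L^4m_0^4/h_0$. The domain wall is a
D5-brane on the $S^3$, of tension $T=2\pi^2Z_0\ve^2\tau_{\rm D5}$. Hence
$g_sMV/T=Pm_0/(Z_0h_0)$, and \eqref{eq:result} is equivalent to
\eqref{eq:intro}.

\subsubsection{Heavy messengers}

For $\tau\ge\tm\ge1$ we have $|\mu-\nu|\le2|\mu|/(\ue^\tau-1)$,
$|\mu|\le\cosh(\tm/2)$ and $0\le1-\kappa'\le\tau/S^2$. So $|\cK|$ is bounded by a
constant times $\ue^{-\tm}$. By \eqref{eq:R}, the weight in this region is
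$1-R(\tm)=O(\tm^2\ue^{-4\tm/3})$. It follows that
\begin{equation}
  \cG=\biggl(\frac{\mu-\sqrt{\mu^2-\ve^2}}{\ve}\biggr)^{2}
  \biggl[1+O\Bigl(\frac{\Lambda_\ve^4}{m_\chi^4}
  \log^2\frac{m_\chi}{\Lambda_\ve}\Bigr)\biggr],
\end{equation}
and in particular
\begin{equation}
  m_{1/2}\simeq\frac5{24}\,\frac{\gv^2}{16\pi^2}\,g_sM\,\frac VT\,
  \frac{\ve^2}{\mu^2}\qquad(|\mu|\gg\ve).
  \label{eq:heavy}
\end{equation}
Since $T\propto\ve^2$, this has the form $V/\mu^2$ that $R$-symmetry
requires~\cite{HGM}.

The bulk term \eqref{eq:bulkresult} contributes only $O(\tm\ue^{-2\tm})$ to
$\cG$. This is consistent with the absence of $(0,3)$ and $(3,0)$ flux in the
asymptotic solution. All of \eqref{eq:heavy} comes from the world-volume
equation, which was not imposed in the tree-level calculation of~\cite{HGM}.
This confirms the expectation of~\cite{Falling}. For comparison, the loop of the
$n$th meson found in~\cite{HGM} is of order $nK/(g_sM^2)$ relative to
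\eqref{eq:heavy}, up to logarithms.

\subsubsection{Messengers near the confinement scale}

We return to $\ve=1$ and take $\mu>1$ real, as in~\cite{MSS}. Then
$\mu=\cosh(\tm/2)$ and
\begin{equation}
  \cK=\mu^2\Bigl(1-\tanh\frac\tau2\Bigr)^2
  -(1-\kappa')\Bigl(1-\frac{\mu^2}{\cosh^2(\tau/2)}\Bigr).
  \label{eq:Kreal}
\end{equation}
This expression is linear in $\mu^2$ and smooth down to $\tau=0$. We may
therefore write the first integral in \eqref{eq:G} as
$-\int_0^\infty+\int_0^{\tm}$. For small $\tau$ and $\mu\to1$ one has
$R\simeq(2/3)^{1/3}\tau^2/8h_0$ and $\cK'\simeq-1$. Hence
\begin{equation}
  \cG=\cG_0+\cG_1(\mu^2-1)-\frac{(2/3)^{1/3}}{24h_0}\,\tm^3+O(\tm^4),
  \label{eq:threshold}
\end{equation}
where $\cG_0=\int_0^\infty\rho\,\cK|_{\mu=1}\,\ud\tau$ and
$\cG_1=\int_0^\infty\rho\,\partial_{\mu^2}\cK\,\ud\tau$.

Because $\tm^3\propto(\mu-1)^{3/2}$, the third term has the scaling of
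\eqref{eq:old}. That estimate assumed that the radial integral is dominated by
$\tau\sim\tm$, and this region does contribute $O(\tm^3)$ to \eqref{eq:G}. The
leading term, however, comes from $\tau$ of order one, beyond the reach of a
near-tip expansion. To establish that $\cG_0\neq0$, we now show that for all
real $\mu>1$
\begin{equation}
  0.006\,\ue^{-\tm}<\cG\le\ue^{-\tm}.
  \label{eq:bounds}
\end{equation}
The lower constant is not meant to be sharp.

The upper bound follows from \eqref{eq:Kreal}, since $\kappa'\le1$ and $p^2\ge0$.
For the lower bound we first estimate the weight on $[0,1]$. Use
$-h'=\frac14\kappa''v$, $v\ge(2/3)^{1/3}\tau$ and $E>0$ in \eqref{eq:R}:
\begin{equation}
  20h_0R(1)\ge\Bigl[5\bigl(\tfrac23\bigr)^{1/3}(\kappa'-\kappa)
  -\frac{3\kappa^2}{v^2}\Bigr]_{\tau=1}>0.86,\qquad\text{so}\qquad R(1)>0.15 .
\end{equation}
Next, $p^2\le\tanh^2(\tau/2)$ and $1-\kappa'=(\tau-S\ue^{-\tau})/S^2$ imply
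\begin{equation}
  \cK\ge\frac{\mu^2+\frac12+2\ue^{-\tau}-\tau}{(1+C)^2}.
  \label{eq:Klow}
\end{equation}
The right side exceeds $0.19$ on $[0,1]$ and is positive up to $\tau=\frac32$.
Beyond that point $(1+C)^2\ge11.2\,\ue^{1.27(\tau-3/2)}$, so it exceeds $-0.026$.
If $\tm\le1$, then \eqref{eq:G} gives $\cG>0.19\cdot0.15-0.026\cdot0.85>0.006$.

If $\tm\ge1$, the kernel in \eqref{eq:G} equals $\ue^{-\tm}$ on $[0,1]$. Using
$(1+C)^2\ge\ue^{2\tau}/4$ in \eqref{eq:Klow} and minimizing over $\tau$, we get
$\cK\ge-2\ue^{-2\mu^2-2}=-2\ue^{-3-\cosh\tm}>-0.1\,\ue^{-\tm}$. Thus
$\ue^{\tm}\cG>0.15-0.085$, which completes the proof of \eqref{eq:bounds}.

\section{Conclusion}
\label{sec:concl}

Equations \eqref{eq:G} and \eqref{eq:result} give the tree-level gaugino mass of
holographic gauge mediation as a function of the complex messenger mass. The
three bulk sources of mass and the force on the brane all reduce to the single
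function $U$, which is determined by conservation laws and one quadrature. For
real $\mu$, the bounds \eqref{eq:bounds} show that
$m_{1/2}\sim(\gv^2/16\pi^2)Pm_0(\Lambda_\ve/m_\chi)^3$ over the whole range
$m_\chi>\Lambda_\ve$, with no further suppression at either end.

The approximations are those of~\cite{HGM,MSS}. We have used classical
supergravity linearized in $P/g_sM^2$, probe D7-branes, and the Abelian Dirac
action with a trace over flavors. We have also assumed that the antibrane state
is long-lived. The branes must stay outside the stringy and nonlinear regions
near the tip, so the limit $\mu\to\ve$ is to be taken with
$\tm\gg(g_sM)^{-1/2}$ and $\tm\gg P/g_sM^2$. Both scales are parametrically
small, and the weight $\rho$ vanishes linearly at the tip.

By linearity, \eqref{eq:result} is also the average over the $S^3$ of the mass
induced by localized antibranes. We have not calculated the harmonics that break
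$\mathrm{SO}(4)$, and we do not claim that they are small.
Equations~\eqref{eq:master}--\eqref{eq:mbrane} make no use of that symmetry, so
they can serve as the starting point for this problem, and for vacua with
world-volume flux.

\appendix

\section{Conventions and the Dirac action}
\label{app:dirac}

We use $\tau_{{\rm D}p}^{-1}=(2\pi)^p\alpha'^{(p+1)/2}g_s$. In this appendix
frames refer to the warped string-frame metric
$\ue^{2A}\ud x^2+\ud s_6^2$, where $\ue^{-4A}=h$ at zeroth order. Take a unitary
coframe $e^i$ with $J_s=\frac\ui2e^i\wedge\bar e^i$ and
$\Omega_s=e^1\wedge e^2\wedge e^3$. Forms act on spinors by Clifford
multiplication. The unit spinor $\eta$ of the $\mathrm{SU}(3)$ structure obeys
\begin{equation}
  \{e^i,\bar e^j\}=4\delta^{ij},\qquad e^i\eta=0,\qquad \eta^Te^i=0,\qquad
  \eta^T\bar e^1\bar e^2\bar e^3\eta=8 .
\end{equation}
The bilinear $\eta^T(\cdot)\eta$ therefore picks out the $(0,3)$ part of an odd
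form.

The fermionic Lagrangian of the brane is proportional
to~\cite[eqs.~(17) and (30)]{MRVV}
\begin{equation}
  \ue^{-\Phi}\sqrt{-\det(g+\cF)}\;\bar\Theta(1-\Gamma_{\rm D7})
  \Bigl[\bigl((g+\sigma_3\cF)^{-1}\bigr)^{\alpha\beta}\Gamma_\alpha D_\beta
  -\tfrac12\mathcal O\Bigr]\Theta ,
\end{equation}
where $D$ and $\mathcal O$ are the operators in the gravitino and dilatino
variations. Write $\mathsf F=F_3+F_5$ for the internal R-R flux. On a doublet
with constant four-dimensional part and internal spinors $(\eta_1,\eta_2)$, the
upper components of these operators are (see e.g.~\cite{LMMT})
\begin{gather}
  D_m:\ (\nabla_m+\tfrac14\iota_mH)\eta_1
  +\tfrac18\ue^\Phi\mathsf F\gamma_m\eta_2,\qquad
  \Gamma^\mu D_\mu:\ 2\,\ud A\,\eta_1-\tfrac12\ue^\Phi\mathsf F\eta_2,\notag\\
  \mathcal O:\ (\ud\Phi+\tfrac12H)\eta_1-\tfrac12\ue^\Phi F_3\eta_2 .
  \label{eq:ops}
\end{gather}
In KS they all vanish on $(\eta_1,\eta_2)=\ue^{A/2}(\eta,\ui\eta)$.

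Fix $\kappa$-symmetry by $\Theta=(\theta,0)$ and insert the zero mode
$\theta=\ue^{-3A/2}\lambda\otimes\eta+\text{c.c.}$~\cite{MMS}. Let $\cN^{mn}$ be
the push-forward of $(g+\cF)^{-1}$ from $\Sigma$. From now on $\eta_2$ is the
spinor that $\Gamma_{\rm D7}$ pairs with $\eta$. It is annihilated by the images
of the $e^i$ under the rotation $2\cN^T-1$, and it equals $\ui\eta$ on a
calibrated brane. After a Majorana flip, the R-R terms in the action are those
of \eqref{eq:ops}, with the opposite sign because of the factor
$1-\Gamma_{\rm D7}$. The kinetic term of $\lambda$ has coefficient $\mathcal V$,
and its mass term has coefficient
\begin{gather}
  \bar\fm=\int_\Sigma\ue^{A-\Phi}\sqrt{\det(g+\cF)}\;\mathcal D,\notag\\
  \mathcal D=\eta^T\Bigl[\cN^{mn}\gamma_m(\nabla_n+\tfrac14\iota_nH)
  -\tfrac14H\Bigr]\eta
  -\ue^\Phi\eta^T\Bigl[\tfrac18\cN^{mn}\gamma_m\mathsf F\gamma_n
  -\tfrac14F_3-\tfrac12F_5\Bigr]\eta_2 .
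  \label{eq:D}
\end{gather}

At a point of the brane choose the coframe so that, with $r=1,2$,
\begin{equation}
  e^3|_\Sigma=t_r\bar e^r,\qquad
  \cF=\tfrac\ui2b\,(e^1\wedge\bar e^1-e^2\wedge\bar e^2)
  +\beta\,e^1\wedge e^2+\bar\beta\,\bar e^1\wedge\bar e^2 .
\end{equation}
The quantities $t_r$ and $\beta$ are of first order. A term in $\cF$
proportional to $J$ does not affect $\mathcal D$ at this order, and in our
problem it is forbidden by the reflection symmetry. The measure is
$(1+b^2)\vol$, and the definitions \eqref{eq:openF} become
\begin{equation}
  \bar a=-\tfrac14\ue^A(t_1e^2-t_2e^1),\qquad
  \bar Y=\frac{\ue^A\bar\beta}{1+b^2}\,\bar\partial_3,
  \label{eq:aY}
\end{equation}
where $\bar\partial_3$ is dual to $\bar e^3$. Inverting $g+\cF$ gives
\begin{gather}
  \cN=\tfrac12\sum_r\bigl(\bar n_r\,e^r\otimes\bar e^r
  +n_r\,\bar e^r\otimes e^r\bigr)+\cN_{ij}\,\bar e^i\otimes\bar e^j
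  +\bar\cN_{ij}\,e^i\otimes e^j,\notag\\
  n_1=\bar n_2=\frac1{1-\ui b},\quad \cN_{12}=-\bar\beta n_1^2,\quad
  \cN_{21}=\bar\beta n_2^2,\quad \cN_{r3}=\tfrac12n_rt_r,\quad
  \cN_{3r}=\tfrac12\bar n_rt_r .
\end{gather}
At first order $\mathcal D$ is the sum of two terms, which we evaluate in turn.

\paragraph{Calibrated brane, perturbed bulk.}
Set $t_r=\beta=0$ and $\eta_2=\ui\eta$. Only the $\bar e^r\otimes e^r$ part of
$\cN$ contributes. Since $\iota_nH=\frac12\{\gamma_n,H\}$, the flux terms of
\eqref{eq:D} are
\begin{equation}
  \tfrac14\eta^T\bigl[(n_1+n_2-1)H+\ui\ue^\Phi F_3\bigr]\eta
  =\frac{\ui\ue^\Phi}{4(1+b^2)}\,\eta^T(G+b^2\bar G)\eta .
\end{equation}
Write the part of $\nabla_{\bar k}\eta$ orthogonal to $\eta$ as
$\frac12T_{kl}\epsilon_{lij}\bar e^i\bar e^j\eta$. The derivative term of
\eqref{eq:D} is then $8\sum_rn_rT_{rr}$. Differentiating
$(\Omega_s)_{mnp}=\eta^T\gamma_{mnp}\eta$ gives
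$\cW_s=8\ui T_{kl}\,e^l\wedge\bar e^k$. So this term, multiplied by the measure,
is $\frac12\cW_s\wedge(J_s-\ui\cF)$. In unwarped variables the contribution to
$\bar\fm$ is the complex conjugate of \eqref{eq:mbulk}, plus
$\frac12\int h^{1/2}\cW\wedge J$.

\paragraph{Perturbed brane, supersymmetric bulk.}
Put $\eta_2=\ui\eta+\chi$. The Killing spinor equation, together with
$H\eta=F_3\eta=0$, turns \eqref{eq:D} into
\begin{equation}
  \mathcal D=-\tfrac18\cN^{mn}\eta^T\gamma_m\mathsf F\gamma_n(2\eta_2-\chi)
  +\tfrac12\eta^TF_5\chi .
\end{equation}
The annihilation property of $\eta_2$ implies
\begin{equation}
  (2\cN-1)^{mn}\eta^T\gamma_m\mathsf F\gamma_n\eta_2=0,\qquad
  \frac{n_r}{\bar n_r}\,e^r\chi=-4\ui\,\cN_{rj}\bar e^j\eta .
\end{equation}
Using $\gamma^m\mathsf F\gamma_m=4F_5$, we find
\begin{equation}
  \mathcal D=\tfrac18\cN^{mn}\eta^T\gamma_m\mathsf F\gamma_n\chi
  =-\frac\ui4\sum_{r,j}\bar n_r\cN_{rj}\,\eta^T\bar e^r\mathsf F\bar e^j\eta .
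\end{equation}
The KS flux is primitive, so
$F_3^{(1,2)}=\ui H^{(1,2)}=\frac12s_{kl}\epsilon_{lij}\,
e^k\wedge\bar e^i\wedge\bar e^j$ with $s_{kl}$ symmetric. By \eqref{eq:ops},
$F_5$ acts as $-4\ui\,\ud A$ on spinors with the chirality of $\eta$, and hence
as $+4\ui\,\ud A$ on the others. With $\ud A=A_ke^k+\bar A_k\bar e^k$ this gives
$\eta^T\bar e^i\mathsf F\bar e^j\eta=32(s_{ij}-\ui\epsilon_{ijk}\bar A_k)$, and
so
\begin{equation}
  (1+b^2)\mathcal D=\frac{16\bar\beta(\bar A_3-bs_{12})}{1+b^2}
  -4\ui\,t_rs_{r3}+4(t_1\bar A_2-t_2\bar A_1).
\end{equation}
On $\Sigma$ one has
\begin{equation}
  \iota_{\bar\partial_3}H\wedge\cF=-4bs_{12}\vol,\quad
  \bar a\wedge H=-\ui\ue^At_rs_{r3}\vol,\quad
  \ud A\wedge\Omega_s=4(t_2\bar A_1-t_1\bar A_2)\vol .
\end{equation}
With \eqref{eq:aY}, the terms containing $\bar\beta$ or $s_{r3}$ give the
conjugates of the first three terms of \eqref{eq:mbrane}. The remaining term is
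$-h^{1/2}\ud A\wedge\Omega$. It combines with the term
$\frac12h^{1/2}\cW\wedge J$ found above into $\frac12\ud(h^{1/2}\Omega)$. This
establishes \eqref{eq:master}--\eqref{eq:mbrane}.

\paragraph{The bosonic energy.}
In four dimensions $\det(1+\cF)=(1-\mathrm{Pf}\,\cF)^2+2|\cF_+|^2$, where $\cF_+$
is the self-dual part. Also $\vol=\frac12J_s^2+2|t|^2\vol$ to second order.
Therefore
\begin{equation}
  \sqrt{\det(g+\cF)}=\tfrac12(J_s^2-\cF^2)
  +\Bigl[\frac{8|\beta|^2}{1+b^2}+2|t|^2\Bigr]\vol+\dots
  \label{eq:DBI}
\end{equation}
The last term, integrated with weight $h^{-1}$, is $\mathcal E_2$. At fixed $Y$
and $a$, \eqref{eq:aY} gives
\begin{equation}
  \delta(\iota_Y\Omega\wedge\cF)=\frac{4\beta\,\delta\bar\beta}{h(1+b^2)}\vol,
  \qquad \delta(a\wedge\Omega)=\frac{\bar t_r\,\delta t_r}{h}\vol ,
\end{equation}
from which \eqref{eq:dE2} follows.

\section{Invariant forms on the deformed conifold}
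\label{app:geom}

Write $z=\cosh\frac\tau2\,\mathbf e_1+\ui\sinh\frac\tau2\,\mathbf e_2$, where
$\mathbf e_1,\dots,\mathbf e_4$ is an oriented orthonormal frame of
$\mathbb R^4$. The angular one-forms can be taken to be
\begin{equation}
  (g_1,g_2,g_3,g_4)=\sqrt2\,(\mathbf e_4\!\cdot\ud\mathbf e_2,\,
  -\mathbf e_3\!\cdot\ud\mathbf e_2,\,\mathbf e_3\!\cdot\ud\mathbf e_1,\,
  \mathbf e_4\!\cdot\ud\mathbf e_1),\qquad
  g_5=2\,\mathbf e_1\!\cdot\ud\mathbf e_2 .
\end{equation}
In the rest of the appendices we omit wedge symbols. With
$\psi=g_1g_3+g_2g_4$, the structure equations are
\begin{equation}
  \ud g_5=g_2g_3+g_4g_1,\qquad \ud(g_3g_4)=-\ud(g_1g_2)=\tfrac12g_5\psi,\qquad
  \ud\psi=g_5(g_1g_2-g_3g_4).
\end{equation}
For arbitrary $u,v,y$ we use the $\mathrm{SU}(3)$ structure
\begin{gather}
  J=u\,\ud\tau\,g_5+v\,\ud g_5,\qquad \Omega=2Z\sigma\varpi,\notag\\
  \sigma=\tfrac12(\ud\tau+\ui g_5),\qquad
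  \varpi=\ue^{-y}g_3g_4-\ue^{y}g_1g_2-\ui\psi .
\end{gather}
Here $\varpi$ is of type $(2,0)$, and $\omega$ is primitive of type $(1,1)$. The
structure equations give $(\ud\Omega)^{(2,2)}=-\ui Z\Delta_y\,\ud\tau\,g_5\,\omega$.
This is the last formula in \eqref{eq:bulkvals}, because $\xi_y=2v^2\Delta_y$.

To decompose $G$, let
\begin{equation}
  q_1=\tfrac12\ue^y-F\cosh y,\qquad
  q_2=\tfrac12\ue^{-\Phi}(\ue^yk'-\ue^{-y}f'),\qquad
  q_3=\tfrac12\ue^{-\Phi}(k-f).
\end{equation}
Expanding in $\sigma$, $\varpi$, $\omega$ and their conjugates gives
\begin{equation}
  G^{(3,0)}=-\tfrac\ui2(q_1+q_2+q_3-F')\,\sigma\varpi,\qquad
  G^{(0,3)}=-\tfrac\ui2(-q_1+q_2+q_3+F')\,\bar\sigma\bar\varpi .
\end{equation}
At first order $q_1+q_2=\frac h4(\pi_++\pi_-)$ and
$F'-q_3=\frac h4(\pi_+-\pi_-)$. This yields the other two formulas in
\eqref{eq:bulkvals}, with
\begin{equation}
  \zeta=\zeta_0+\tfrac12h\pi_+,\qquad \zeta_0=2(q_3-q_1).
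\end{equation}
Now differentiate $\zeta_0$ and express $y'$, $f'$, $k'$ and $F'$ through the
$\Delta_a$:
\begin{align}
  \zeta_0'&=\zeta_0\cosh y-\frac\kappa S\Delta_\Phi-\kappa'\Delta_y
  +\Delta_k-\Delta_f+2\Delta_F\cosh y\notag\\
  &=\frac CS\zeta_0-\frac{\kappa\xi_\Phi}{Sv^2}-\frac{\kappa'\xi_y}{2v^2}
  +\frac hS(\pi_0+C\pi_+).
\end{align}
Adding the derivative of $\frac12h\pi_+$, obtained from \eqref{eq:xib}, gives
\eqref{eq:zeta}.

As a check, the same expansion gives
$G^{(1,2)}=-\frac{\ui h}{4}(2\pi_0\bar\sigma\omega+\pi_+\sigma\bar\varpi)$. At
large $\tau$ we have $h\simeq3\tau/8v^2$ and
$\zeta\simeq-\frac3{10}c\,\tau^2/Sv^2$. The ratio of the $(0,3)$ component to the
leading $(1,2)$ components in a unitary frame then has modulus
$\frac{16}{5}\tau\ue^{-\tau}$. This agrees with eqs.~(3.12), (3.13) and (3.15)
of~\cite{BDGLT}.

\section{Pullbacks to the world-volume}
\label{app:pull}

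On the deformed conifold
$\ud z=(\sinh\frac\tau2\,\mathbf e_1+\ui\cosh\frac\tau2\,\mathbf e_2)\sigma
+\mathbf e_3w_3+\mathbf e_4w_4$. In terms of these $(1,0)$-forms,
\begin{equation}
  \ud\tau\,g_5=2\ui\sigma\bar\sigma,\quad
  \ud g_5=\frac{2\ui}{S}(w_3\bar w_3+w_4\bar w_4),\quad
  \omega=\frac2S(w_3\bar w_4+\bar w_3w_4),\quad \varpi=\frac4Sw_3w_4 .
  \label{eq:forms}
\end{equation}
Choose $\mathbf e_4$ to have vanishing fourth component, and let $p\ge0$ be the
fourth component of $\mathbf e_3$. At $z_4=\mu$,
\begin{equation}
  p^2=1-\frac{(\mathrm{Re}\,\mu)^2}{\cosh^2(\tau/2)}
  -\frac{(\mathrm{Im}\,\mu)^2}{\sinh^2(\tau/2)},\qquad
  \ud z_4=\nu\sigma+pw_3,
\end{equation}
in agreement with \eqref{eq:nup}. Pulling back to $\Sigma$ thus amounts to
setting $w_3=-\nu\sigma/p$.

Define $\fv=-4\sigma\bar\sigma w_4\bar w_4/Sp^2$. Then
$\frac\ui2\ud z_4\,\ud\bar z_4\,\fv=\frac S8\,\ud\tau\,g_5(\ud g_5)^2$, whose
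angular integral is $16\pi^3S\,\ud\tau$. The fourth components of $\mathbf e_1$
and $\mathbf e_2$ are two coordinates of a uniformly distributed point on $S^3$,
so they are uniform on the unit disk. At fixed $\tau$, therefore, $z_4$ is uniform
on an ellipse of area $\pi S/2$. Dividing by this area gives the measure
$32\pi^2\ud\tau$ in \eqref{eq:pull}.

The other two formulas in \eqref{eq:pull} follow by substitution in
\eqref{eq:forms}. In KS,
$H^{(2,1)}=\frac12(\kappa'\sigma\omega-\frac\kappa S\bar\sigma\varpi)$. Taking
$\partial_4$ to be $p^{-1}$ times the vector dual to $w_3$, the same substitution
gives
\begin{equation}
  \iota_{\partial_4}\bigl[\ud\tau(\ud g_5)^2\bigr]\big|_\Sigma=2\nu'\fv,\qquad
  H^{(2,1)}\big|_\Sigma=-\frac{(\kappa'\nu)'}{p}\,\sigma\bar\sigma w_4,\qquad
  \Omega_\Sigma=-\frac{8Z_0}{p}\,\sigma w_4 .
  \label{eq:morepull}
\end{equation}

The group $\mathrm{SO}(3)$ acts transitively on the level sets of $\tau$ in
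$\Sigma$. The reflection along $\mathbf e_4$ fixes the point $z$ and sends
$(\sigma,w_4)$ to $(\sigma,-w_4)$. Hence an odd four-form on $\Sigma$ vanishes,
and an invariant odd $(0,1)$-form can be written as
\begin{equation}
  \tilde a=\frac{\alpha(\tau)}{Sp}\,\bar w_4 .
\end{equation}
The first formula in \eqref{eq:apull} follows at once from
\eqref{eq:morepull}.

Finally, $\tilde a\,\Omega_\Sigma=-8Z_0\alpha\,\vartheta$, where
$\vartheta=\sigma w_4\bar w_4/Sp^2$. Since $\ud\tau\,\vartheta=\fv/4$, the
invariant three-form $\vartheta$ has the same integral $8\pi^2$ over every level
set, so it is closed. This gives the second formula in \eqref{eq:apull}. As
$\tau\to\tm$ the level sets collapse onto a two-sphere, and the integral of the
smooth form $\tilde a\,\Omega_\Sigma$ over them must tend to zero. Therefore
$\alpha(\tm)=0$.

\end{document}
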